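\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewenvironment{proof}{\par\medskip\noindent{\sc Proof:}\ }{\quad$\Box$\par\bigskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\parte}[1]{\refstepcounter{section}\section*{\S\,\thesection. #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Numerical Bounds of Branched Covers of Surfaces}

\vskip1cm

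\parte{Introduction}

Let $f:S\to B$ be a relatively minimal fibration of genus $g\ge2$ of a smooth
complex projective surface over a smooth curve. Put $K_f=K_S-f^*K_B$ and
$\chi_f=\deg f_*\OO_S(K_f)$.

The basic relation between these invariants is the slope inequality
$K_f^2\ge\frac{4(g-1)}{g}\chi_f$ (\cite{X}, \cite{CH}). It has long been
expected that, under a generality assumption, the constant grows with the
gonality $k$ of the general fibre (\cite{St}, \cite{BS2}, \cite{En}). For $k=3$
Konno (\cite{Ko1}) obtained the constant $\frac{14(g-1)}{3g+1}$.
Stankova-Frenkel (\cite{St}) obtained the optimal one, $\frac{24(g-1)}{5g+1}$,
for semistable fibrations. There are also bounds for fibres of maximal gonality
(\cite{Ko2}), for trigonal and tetragonal fibres outside certain special loci
(\cite{BS1}, \cite{BZ}), and for a class of cyclic covers (\cite{En}). Lu and
Zuo (\cite{LZ1}) give a bound in terms of $k$ with no generality assumption. For
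even $k$, no bound of that kind can have a limit greater than $4$ as $g$ grows
(Remark \ref{rem:sharp}).

There is a parallel problem for minimal irregular surfaces of general type.
Barja (\cite{Ba}) asked how much the irregularity improves Castelnuovo's
inequality. He collected partial answers coming from slope inequalities and from
the bound $K_S^2\ge6\chi$, where $\chi=\chi(\OO_S)$, for surfaces with nef
cotangent sheaf. Suppose that the Albanese map $a$ is generically finite. Then
the Severi inequality $K_S^2\ge4\chi$ holds (\cite{Pa}). If $a$ is not composed
with an involution then $K_S^2\ge\frac92\chi$ (\cite{LZ2}); the sharpness of
this bound is left open in \cite{BPS}. If $a$ is birational onto its image, Du
and Ling (\cite{DL}) have recently proved $K_S^2\ge6\chi+2q-6$, which settles a
conjecture of Reid.

Here we give sharp bounds in both problems, for every degree. We say that a map
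of degree $k\ge2$ has {\it irreducible monodromy} if its monodromy group acts
irreducibly over $\Q$ on $\{v\in\Q^k:\sum v_i=0\}$. This holds if the group is
doubly transitive, for instance for a simply branched cover of $\PP^1$. It is
automatic when $k$ is prime, since the group then contains a $k$-cycle.

Assume that the general fibre of $f$ has a $g^1_k$ with irreducible monodromy,
and that $g>(k-1)^2$. We prove (Theorem \ref{thm:slope}, Corollary
\ref{cor:gon}) that
$$K_f^2\ \ge\ \frac{24(k-1)(g-1)}{2(2k-1)(g-1)+k(k+1)}\,\chi_f ,$$
with no restriction on the singular fibres. For every $k$ the bound is attained
in infinitely many genera. The case $k=2$ is the hyperelliptic slope inequality,
and the case $k=3$ removes semistability from the theorem of Stankova-Frenkel.
Theorem \ref{thm:slope} also treats covers of fibrations of positive genus. The
constants are those found by Enokizono (\cite{En}) for his cyclic covers, which
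thus turn out to be extremal in a much larger class.

For surfaces of maximal Albanese dimension we prove (Theorem \ref{thm:severi})
that
$$K_S^2\ \ge\ \frac{12\,\delta}{2\delta+1}\,\chi .$$
Here $\delta$ is the least degree of a nontrivial correspondence of $S$ which
preserves the Albanese map, with a convention for automorphisms given in \S\,3.
The constants $4,\frac{24}5,\frac{36}7,\frac{16}3,\dots$ are all attained. They
join the Severi inequality to the inequality $K_S^2\ge6\chi$. In particular, if
$K_S^2<\frac{24}5\chi$ then $a$ is composed with an involution, and $\frac{24}5$
is optimal (Corollary \ref{cor:severi}).

Both results come from the study of the diagonal divisor on the fibre square of
a cover. We follow the scheme of Du and Ling (\cite{DL}, \S\S\,2--3): a residual
intersection formula, specialization from a general projection, and induction on
Zariski's resolution. Lemma \ref{lem:res}, the bound $n_x\ge m_x-2$ and the
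terms of \eqref{eq:theta} not involving $r_x$ are essentially theirs; we include
the proofs. The additional ingredients are the term in $r_x$, the effective
divisor of Proposition \ref{prop:main}(c), Lemma \ref{lem:hodge}, and the
estimates of \S\,2. The effective divisor needs a specialization lemma for Weil
divisors, which is proved in an Appendix. The Hodge index theorem was applied to
fibre products of covers by Kulikov (\cite{Ku}), and to triple covers in
\cite{St}. In \S\,3 we use Pardini's covering trick (\cite{Pa}).

\parte{A general inequality}

All surfaces are complex and projective. On a normal surface, possibly
disconnected, we use Mumford's pull-back and intersection product of Weil
$\Q$-divisors (\cite{Mu}). The projection formula and the Hodge index theorem
hold. The intersection form is negative definite on the curves contracted by a
birational morphism, so self-intersections do not decrease under birational
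direct image. We omit birational pull-backs from the notation.

Throughout this section $\varphi:X\to Y$ is a finite morphism of degree $k\ge2$
between irreducible surfaces, with $X$ normal and $Y$ smooth. Let
$R=K_X-\varphi^*K_Y$ be the ramification divisor and $\Lambda=\varphi_*R$. Let
$W$ be the normalization of the union of the components of $X\times_YX$ other
than the diagonal. The projections $p_1,p_2:W\to X$ are finite of degree $k-1$,
and on divisors we have
\begin{equation}\label{eq:hecke}
p_{1*}p_2^*=\varphi^*\varphi_*-\mathrm{id}.
\end{equation}
The ideal of the diagonal defines, in codimension one, an effective Weil divisor
$U$ on $W$. At a general point of a component of $R$ the map is
$(u,v)\mapsto(u,v^e)$. There $W$ has $e-1$ branches $v'=\zeta v$ meeting the
diagonal, and $U=\{v=0\}$ on each of them. Hence $p_{1*}U=p_{2*}U=R$.

We call $x\in X$ {\it special} if $X$ is singular at $x$ or $d\varphi_x=0$. There
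are finitely many special points, because $\varphi$ contracts no curve. Away from
them $\Omega^1_{X/Y}$ is locally generated by one element, so the ideal of the
diagonal is invertible on $W$.

Put $X_0=X$, and let $X_{i+1}$ be the normalization of the blow-up of $X_i$ at
its singular points. By Zariski's theorem (\cite{Z}) some $X_N$ is smooth. We
take $N$ minimal and put $V=X_N$. Let $\mathcal S$ be the set of singular points
of all the $X_i$. For a singular point $x\in X_i$ write
$\fm_x\OO_{X_{i+1}}=\OO(-E_x)$, and put
$$m_x=-E_x^2,\qquad n_x=K_{X_{i+1}}E_x .$$
Thus $m_x\ge2$ is the multiplicity of $x$. We can write
$$K_{X_i}-K_{X_{i+1}}=\sum_{x\in{\rm Sing}\,X_i}\Big(\frac{n_x}{m_x}E_x+A_x\Big),$$
where $A_x$ is supported on $E_x$ and $A_xE_x=0$. If $r_x=-A_x^2\ge0$, then
\begin{equation}\label{eq:K2}
K_X^2-K_V^2=\sum_{x\in\mathcal S}\Big(\frac{n_x^2}{m_x}+r_x\Big).
\end{equation}
The number that we want to bound from above is
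$$\sigma=\sigma(\varphi)=(c_2-c_1^2)(V)-k\,(c_2-c_1^2)(Y)+K_Y\Lambda .$$

\begin{lemma}[cf.\ \cite{DL}, Lemma 2.1]\label{lem:res}
{\rm (a)} If $\varphi$ has no special points, then $U^2=\sigma$.

{\rm (b)} Let $\psi:Y\to\PP^2$ be given by a general net in a very ample linear
system. Then $U^2-\sigma$ has the same value for $\varphi$ and for
$\psi\circ\varphi$.
\end{lemma}

\begin{proof}
Let $P$ be the blow-up of $V\times V$ along the diagonal, $\Theta=\PP(T_V)$ its
exceptional divisor, and $\lambda:P\to Y\times Y$ the induced map. Let $Z$ be the
residual scheme to $\Theta$ in $\lambda^{-1}(\Delta_Y)$. It is locally defined by
two equations. Outside $\Theta$ it lies in $V\times_YV$, and $Z\cap\Theta$ is the
projectivized kernel of the differential of $V\to Y$. So $Z$ has pure dimension
two, and
$$[Z]=[Z_0]+\sum_{j\ge1}\nu_j[Z_j],$$
where $Z_0$ is birational to $W$ and each $Z_j$, $j\ge1$, is mapped to a point
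of $X\times X$. The residual intersection formula (\cite{Fu}, Theorem 9.2) reads
$$[Z]=\lambda^*[\Delta_Y]+\Theta\cdot\varphi^*K_Y+\Theta^2 .$$
We have
$$\Theta^2\cdot\lambda^*[\Delta_Y]=-kc_2(Y),\quad
\Theta^3\cdot\varphi^*K_Y=kK_Y^2+K_Y\Lambda,\quad
\Theta^4=(c_2-c_1^2)(V).$$
Hence $\Theta^2\cdot[Z]=\sigma$.

On the normalization of $Z_0$ we can write $\Theta=U+G$, where $G$ is exceptional
over $W$ and lies over the points $(x,x)$ with $x$ special. Therefore
\begin{equation}\label{eq:local}
U^2-\sigma=-G^2-\sum_{j\ge1}\nu_j\,\Theta^2\cdot Z_j .
\end{equation}
A surface $Z_j$ which meets $\Theta$ also lies over such a point. This proves (a).

A general $\psi$ is \'etale at the images of the special points of $\varphi$.
Moreover $\psi\circ\varphi$ has no other special points. Indeed, the smooth
points where $d\varphi$ has rank $j\in\{1,2\}$ form a set of dimension at most
$j$, and at each of them the vanishing of $d(\psi\circ\varphi)$ imposes $2j$
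conditions on the net. The schemes $Z$ of the two covers coincide over a
neighbourhood of $(x,x)$ for each special $x$. So (b) follows from
\eqref{eq:local}.
\end{proof}

For $x\in\mathcal S$, dropping the subscripts, define
\begin{equation}\label{eq:theta}
\begin{split}
\theta_x&=\frac{(n+m)^2}{m(m-1)}+n-m+\frac{2r}{m-2}\\
&=\frac{n^2}{m(m-1)}+\frac{(m+1)n-m(m-2)}{m-1}+\frac{2r}{m-2},
\end{split}
\end{equation}
where the last term is omitted if $m=2$. Let $\widehat W$ be the normalization
of $V$ in the function fields of the components of $W$, taken with respect to
$p_1$. We get a finite map $p_1:\widehat W\to V$ and a birational morphism
$\widehat W\to W$. The latter is an isomorphism outside
$p_1^{-1}({\rm Sing}\,X)$.

\begin{proposition}\label{prop:main}
{\rm (a)} For $x\in\mathcal S$ we have $n_x\ge m_x-2$, and $r_x=0$ if $m_x=2$. If
$x'\in\mathcal S$ lies over $x$, then $m_{x'}\le m_x$. In particular $m_x\le k$
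for all $x\in\mathcal S$.

{\rm (b)} $U^2\ge\sigma+\sum_{x\in\mathcal S}\theta_x$.

{\rm (c)} There is an effective $\Q$-divisor $D$ on $\widehat W$, lying over the
diagonal of $X$, whose direct image on $W$ is $U$, and such that
$$p_{1*}D\equiv K_V-\varphi^*K_Y,\qquad D^2\ge\sigma .$$
\end{proposition}

\begin{proof}
The last assertion of (a) follows from the previous one, since the multiplicity
of a point is at most the local degree of a finite map to a smooth surface. The
rest of (a) depends only on $X$. We use induction on $N$, for all covers at once.

\medskip\noindent{\sl Step 1.-} {\it We may assume that $Y=\PP^2$ and that
$L=\varphi^*\OO(1)$ is very ample.}

Take $\psi$ as in Lemma \ref{lem:res}, defined by a linear system whose pull-back
to $X$ is very ample. By that lemma, (b) holds for $\varphi$ if it holds for
$\psi\circ\varphi$.

In (c) write $D=U+G$. The statement asks for a $\Q$-divisor $G$, exceptional over
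$W$ and lying over the points $(x,x)$ with $x$ singular, such that
$$U+G\ge0,\qquad p_{1*}G\equiv K_V-K_X,\qquad -G^2\le U^2-\sigma .$$
The surface $W$ of $\varphi$ is a union of connected components of that of
$\psi\circ\varphi$. The other components avoid these points $(x,x)$, because
$\psi$ is \'etale at $\varphi(x)$. So a solution $G$ for $\psi\circ\varphi$ is a
solution for $\varphi$.

\medskip\noindent{\sl Step 2.-} {\it We may assume that $\varphi$ is given by a
general net in $|L|$.}

Join the three sections defining $\varphi$ to a general triple by a line. We get
a family of finite maps $\varphi_t:X\to\PP^2$ over a smooth curve $T$, with
$\varphi_0=\varphi$. The number $\sigma(\varphi_t)$ is constant. Assume (b) and
(c) for general $t$.

Let $\cW$ be the normalization of $V\times T$ in the non-diagonal components of
the fibre square of $X\times T\to\PP^2\times T$. The finite map $\cW\to V\times T$
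is \'etale over the generic point of each $V\times\{t\}$. Hence every fibre
$\cW_t$ is generically reduced, with normalization $\widehat W_t$. Let
$\mathcal Z\subset\cW$ be the inverse image of the diagonal of $X$. After a finite
base change, the components of $\mathcal Z$ which dominate $T$ have irreducible
general fibres. Fix a general $t$. The divisor $D_t$ given by (c) is then the
restriction of an effective horizontal $\Q$-divisor $\cD$ supported on
$\mathcal Z$.

Away from the special points of the maps $\varphi_t$, the ideal of the diagonal
is invertible on $\cW$. It defines a horizontal Cartier divisor, which coincides
there with $\cD$. So the divisor $D_0$ on $\widehat W_0$ given by Lemma
\ref{lem:spec} has direct image $U_0$ on $W_0$. By the same lemma it has all the
other properties required in (c).

If we start instead from the pull-back of $U_t$ to $\widehat W_t$, we obtain a
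divisor $D_0$ with $U_0^2\ge D_0^2\ge U_t^2$. This gives (b) for $\varphi_0$.

\medskip\noindent{\sl Step 3.-} {\it The case of a general net.}

If $N=0$ there are no special points. We conclude by Lemma \ref{lem:res}(a),
taking $D=U$. Assume $N>0$.

Let $x\in X$ be singular and $y=\varphi(x)$. The curves of $|L|$ through $x$ give
a base point free subsystem of $|L-E_x|$ on $X_1$, and those of the net give a
general pencil in it. By Bertini's theorem the pencil has $(L-E_x)^2=k-m_x$
simple base points, none of them on an exceptional curve. Thus $\varphi$ is
\'etale at these points, and $\fm_y\OO_{X_1}$ is the product of their maximal
ideals with $\OO(-E_x)$.

Let $C$ be a general curve of the net through $x$. Its strict transform
$C'=C-E_x$ is smooth, and the fibre of $C'\to C$ over $x$ has length $C'E_x=m_x$.
So the $\delta$-invariant of $C$ at $x$ is at least $m_x-1$. By adjunction,
$$2(m_x-1)\le C(C+K_X)-C'(C'+K_{X_1})=m_x+n_x .$$
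This proves $n_x\ge m_x-2$.

Let $Y'$ be the blow-up of $Y$ at all the points $y$, with exceptional curves
$e_y$. Let $X'$ be the blow-up of $X_1$ at all the above base points. We get a
morphism $\varphi':X'\to Y'$, which is finite because $-E_x$ is ample on $E_x$.
Its degree near $E_x$ is $m_x$, so the singular points on $E_x$ have multiplicity
at most $m_x$. The induction hypothesis applies to $\varphi'$; we mark with a
prime the objects associated to it. We have $e_y\Lambda'=R'E_x=n_x+m_x$, and each
blow-up of a smooth point raises $c_2-c_1^2$ by $2$. Hence
\begin{equation}\label{eq:sigma'}
\sigma'=\sigma+\sum_{x}\big(2(k-m_x)-2k+n_x+m_x\big)=\sigma+\sum_x(n_x-m_x).
\end{equation}
Here, and until the end of the proof, sums run over ${\rm Sing}\,X$.

No point of $W$ lies over $(z,z)$ if $\varphi$ is \'etale at $z$. So on $W'$ we
have $U-U'=\sum N_x$, where $N_x$ is exceptional over $W$ and lies over $(x,x)$.
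From $p_{i*}(U-U')=R-R'$ we get, dropping the subscript $x$,
$$p_{1*}N=p_{2*}N=\frac{n+m}{m}E+A .$$
Let $F$ and $G$ be the parts of $p_1^*E$ and of $p_1^*A+p_2^*A$ which lie over
$(x,x)$. Note that $F$ is also the part of $p_2^*E$ over $(x,x)$, since both come
from $e_y$. Over a neighbourhood of $(x,x)$ the maps $p_i$ have degree $m-1$. The
divisor $\varphi'_*A$ is a multiple of $e_y$ orthogonal to $e_y$, so it is zero.
Then \eqref{eq:hecke} gives $p_{1*}p_2^*A=-A$. We obtain
$$F^2=-m(m-1),\qquad FG=0,\qquad G^2=-2(m-2)r,$$
$$NF=-(n+m),\qquad NG=-2r .$$
The intersection form is negative definite on the curves over $(x,x)$. If $m=2$
it follows that $G=0$, and so $r=0$. This completes (a). In all cases, projecting
$N$ onto the span of $F$ and $G$ gives
$$-N^2\ge\frac{(n+m)^2}{m(m-1)}+\frac{2r}{m-2},$$
with the same convention as in \eqref{eq:theta}. Since $U'^2=U^2+\sum N_x^2$,
formula \eqref{eq:sigma'} yields
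$U^2-\sigma\ge U'^2-\sigma'+\sum\theta_x$. This proves (b).

Finally let $D'$ be given by (c) for $\varphi'$. It lies over the diagonal of
$X$, where $\widehat W'\to\widehat W$ is an isomorphism, so we regard it as a
divisor on $\widehat W$. Put
$$D=D'+\sum_x\frac{1}{m_x-1}F_x .$$
This divisor is effective, lies over the diagonal, and has direct image $U$. Also
$$p_{1*}D\equiv K_{V'}-\varphi'^*K_{Y'}+\sum E_x=K_V-\varphi^*K_Y .$$
We have $D'F_x=D'\cdot p_1^*E_x=n_x+m_x$. Therefore
$$D^2\ge\sigma'+\sum_x\frac{2n_x+m_x}{m_x-1}
=\sigma+\sum_x\frac{(m_x+1)n_x-m_x(m_x-2)}{m_x-1}\ge\sigma ,$$
where the last step uses $n_x\ge m_x-2$.
\end{proof}

Up to now the monodromy has been arbitrary. It enters through the next lemma.

\begin{lemma}\label{lem:hodge}
Assume that $\varphi$ has irreducible monodromy, and put
$R_0=R-\frac1k\varphi^*\Lambda$. Then $R_0^2=R^2-\frac1k\Lambda^2\le0$, and
$$U^2\le\frac{\Lambda^2}{k(k-1)}+\frac{2}{k-2}R_0^2 .$$
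If $k=2$ then $R_0=0$ and the last term is omitted.
\end{lemma}

\begin{proof}
We have $\varphi_*R_0=0$, so the first assertion follows from the Hodge index
theorem. Put $p=\varphi\circ p_1$. The components $W_\gamma$ of $W$ correspond to
the orbits $\gamma$ of the monodromy group on ordered pairs of distinct sheets.
Let $d_\gamma$ be the degree of $W_\gamma$ over $X$, and $U_\gamma=U|_{W_\gamma}$.

\medskip\noindent{\bf Claim.} $p_*U_\gamma=\frac{d_\gamma}{k-1}\Lambda$.

\medskip
Write $\Q^k=\Q\oplus M$, with $M$ irreducible. Let $T_\gamma$ be the $k\times k$
matrix with entries $1$ on $\gamma$ and $0$ elsewhere. It commutes with the
monodromy, has trace zero, and acts on the summand $\Q$ by $d_\gamma$. So its
trace on $M$ is $-d_\gamma$.

Let $\tau$ be the local monodromy around a component of $\Lambda$. The
coefficient of this component in $\Lambda$ is $k-1-\dim M^\tau$. For a cycle of
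$\tau$ of length $e$, each branch $v'=\zeta v$ accounts for $e$ ordered pairs in
the cycle and contributes $1$ to $p_*U$. Hence the coefficient in $p_*U_\gamma$ is
$$\sum_{\text{cycles }c}\frac{\#\big(\gamma\cap(c\times c)\big)}{\#c}
={\rm tr}\big(T_\gamma\,|\,(\Q^k)^\tau\big)
=d_\gamma+{\rm tr}(T_\gamma\,|\,M^\tau).$$
By Schur's lemma $\Q[T_\gamma|_M]$ is a field, and both $M$ and $M^\tau$ are
vector spaces over it. So the last trace equals $-d_\gamma\dim M^\tau/(k-1)$, and
the Claim follows.

\medskip
Now write
$$U=\frac{p^*\Lambda}{k(k-1)}+\frac{p_1^*R_0+p_2^*R_0}{k-2}+U_1 ,$$
omitting the middle term if $k=2$. By \eqref{eq:hecke} we have
$p_{1*}U_1=p_{2*}U_1=0$. So the three terms are mutually orthogonal. The squares
of the first two are $\frac{\Lambda^2}{k(k-1)}$ and $\frac2{k-2}R_0^2$. By the
Claim, the restriction of $U_1$ to each $W_\gamma$ has direct image zero on $Y$.
Hence $U_1^2\le0$ by the Hodge index theorem.
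\end{proof}

\begin{theorem}\label{thm:general}
If $\varphi$ has irreducible monodromy, then
$$(c_2-c_1^2)(V)-k\,(c_2-c_1^2)(Y)+K_Y\Lambda\ \le\
\frac{(K_V-\varphi^*K_Y)^2}{k-1}.$$
\end{theorem}

\begin{proof}
Lemma \ref{lem:hodge} gives $U^2\le R^2/(k-1)$. By Proposition \ref{prop:main}(a)
and \eqref{eq:theta} we have $(k-1)\theta_x\ge n_x^2/m_x+r_x$. Then Proposition
\ref{prop:main}(b) and \eqref{eq:K2} give
$(k-1)\sigma\le R^2-K_X^2+K_V^2=(K_V-\varphi^*K_Y)^2$.
\end{proof}

\parte{Fibred surfaces}

\begin{theorem}\label{thm:slope}
Let $f:S\to B$ be a relatively minimal fibration of genus $g\ge2$, and let
$Y\to B$ be a fibration of genus $h$. Let $S\dashrightarrow Y$ be a rational map
over $B$, of degree $k\ge2$, with irreducible monodromy. Assume that
$$g\ge\frac{k(k-1)}2\ \text{ if } h=0,\qquad
g\ge\frac{(2k-1)(2hk+k-1)}{k+1}\ \text{ if } h\ge1 .$$
Then
$$K_f^2\ \ge\ \frac{24(k-1)(g-1)}{2(2k-1)(g-1)-k(k+1)(h-1)}\,\chi_f .$$
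\end{theorem}

\begin{proof}
For a normal surface $Z$ fibred over $B$, let $\omega_Z$ be the relative
canonical divisor; thus $\omega_S=K_f$. If $Z$ is smooth, with general fibre $F$,
put $e_Z=c_2(Z)-4(g(F)-1)(g(B)-1)$. By Noether's formula
$12\chi_f=\omega_S^2+e_S$, we must prove
$$e_S\le c\,\omega_S^2,\qquad\text{where}\quad
c=\frac k{k-1}\Big(1-\frac{(k+1)(h-1)}{2(g-1)}\Big)>0 .$$

We take $Y$ relatively minimal. Let $\varphi:X\to Y$ be the normalization of $Y$
in $\C(S)$, and use the notation of \S\,1. The surface $V$ is obtained from $S$
by blowing up, say $\nu$ times. So
\begin{equation}\label{eq:nu}
c\,\omega_S^2-e_S=c\,\omega_V^2-e_V+(c+1)\nu .
\end{equation}
The degree of $\Lambda$ on the fibres is $2g-2-k(2h-2)$. With this, the
definition of $\sigma$ becomes
\begin{equation}\label{eq:eV}
e_V=\omega_V^2+\sigma+k\,e_Y-\omega_V\cdot\varphi^*\omega_Y .
\end{equation}

\medskip\noindent{\sl Case 1.-} $h=0$.

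Now $Y$ is a $\PP^1$-bundle and $e_Y=0$. Let $F$ be a fibre of $Y$ and
$\xi=-\frac12\omega_Y$, so that $\xi^2=0$ and $\xi F=1$. As in the classical
treatment of hyperelliptic fibrations, the choice of the bundle matters.

\medskip\noindent{\bf Claim 1.} The bundle $Y$ can be chosen so that
$\omega_SE_x\le g-1$ for all $x\in\mathcal S$.

\medskip
The divisor $\omega_S-\frac{2g-2}k\varphi^*\xi$ has degree zero on the fibres, so
its square is not positive. This gives
$4(g-1)\,\omega_S\cdot\varphi^*\xi\ge k\,\omega_S^2$. We may therefore choose
$Y$, in its birational class over $B$, so that the half-integer
$\omega_S\cdot\varphi^*\xi$ is minimal.

Let $y\in Y$, and let $e_y$ be the exceptional curve of the blow-up at $y$. The
elementary transformation at $y$ changes $\xi$ into $\xi-e_y+\frac12F$. By
minimality $\omega_S\cdot\varphi^*e_y\le g-1$, the product being computed on a
common resolution. If $x\in\mathcal S$ lies over $y$, then $\varphi^*e_y-E_x$ is
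effective, because $\fm_y\subset\fm_x$. Since $\omega_S$ is nef, Claim 1 follows.

\medskip
The divisor $J=K_V-K_S$ is vertical, with $J^2=-\nu$ and $JE_x\ge n_x-g+1$. The
$E_x$ are vertical and mutually orthogonal, and the intersection form is negative
semidefinite on vertical divisors. Projecting $J$ onto their span we get
\begin{equation}\label{eq:bessel}
\nu\ge\sum_{x\in\mathcal S}\frac{(n_x-g+1)_+^2}{m_x},
\qquad\text{where } z_+=\max\{z,0\}.
\end{equation}

Next we bound the global term. Write $\Lambda\equiv(2g-2+2k)\xi+\beta F$. Since
$R=\omega_X+2\varphi^*\xi$, we have
$$\beta=\omega_X\cdot\varphi^*\xi,\qquad R^2=\omega_X^2+4\beta,\qquad
\Lambda^2=4(g-1+k)\beta .$$
Hence $\beta=\frac{k}{4(g-1)}(\omega_X^2-R_0^2)$, and
$$2\beta+\frac{\Lambda^2}{k(k-1)}=(c-1)(\omega_X^2-R_0^2).$$
For $k\ge3$ the hypothesis $g\ge k(k-1)/2$ is equivalent to $c\le\frac k{k-2}$.
For $k=2$ we have $R_0=0$. In both cases Lemma \ref{lem:hodge} gives
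\begin{equation}\label{eq:global}
\omega_X^2+U^2+2\beta\le c\,\omega_X^2 .
\end{equation}

By \eqref{eq:eV} we have $e_V=\omega_V^2+\sigma+2\beta$. Combine this with
Proposition \ref{prop:main}(b), \eqref{eq:K2} and \eqref{eq:global}. We obtain
$$c\,\omega_V^2-e_V\ \ge\ \sum_{x\in\mathcal S}
\Big(\theta_x-(c-1)\Big(\frac{n_x^2}{m_x}+r_x\Big)\Big).$$
If $m_x\ge3$, the coefficient of $r_x$ in this sum is
$\frac{m_x}{m_x-2}-c\ge\frac k{k-2}-c\ge0$. If $m_x=2$ then $r_x=0$. So, by
\eqref{eq:nu}, \eqref{eq:bessel} and Proposition \ref{prop:main}(a), it is enough
to prove the following.

\medskip\noindent{\bf Claim 2.} Let $2\le m\le k$, $n\ge m-2$ and
$u=n^2-(n-g+1)_+^2$. Then
$$\frac{n^2+(m+1)n-m(m-2)}{m-1}\ \ge\ \frac{c\,u}{m}.$$

Put $c(j)=\frac j{j-1}\big(1+\frac{j+1}{2g-2}\big)$, so that $c=c(k)$. For
$2\le j\le k$ we have
$$c(j)-c(j+1)=\frac{2g-j(j-1)}{(2g-2)\,j(j-1)}\ge0 .$$
Hence $c\le c(m)$. Since $0\le u\le n^2$, it suffices to show that
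$$(m+1)\Big(n-\frac u{2g-2}\Big)\ge m(m-2).$$
The left hand side is a nondecreasing function of $n\ge0$, because
$du/dn=2\min\{n,g-1\}$. At $n=m-2$ it is at least
$$(m+1)(m-2)-\frac{(m+1)(m-2)}{2g-2}\,(m-2).$$
This is at least $m(m-2)$, because $(m+1)(m-2)\le(k+1)(k-2)\le2g-2$. So Claim 2
holds, and Case 1 is proved.

\medskip\noindent{\sl Case 2.-} $h\ge1$.

Once Theorem \ref{thm:general} is known, we can argue as in the case of double
and cyclic covers (\cite{CS}, \cite{En}). By \eqref{eq:nu} it is enough to prove
$e_V\le c\,\omega_V^2$. Put $\eta=\varphi^*\omega_Y$. Theorem \ref{thm:general}
and \eqref{eq:eV} give
\begin{equation}\label{eq:h}
e_V\le\frac k{k-1}\,\omega_V^2-\frac{k+1}{k-1}\,\omega_V\eta
+\frac{\eta^2}{k-1}+k\,e_Y .
\end{equation}
The hypothesis on $g$ can be written as
\begin{equation}\label{eq:hyp}
(k+1)(g-1)\ge2k\big((2h+1)(k-1)+h-1\big).
\end{equation}

Suppose $h=1$. By the canonical bundle formula $\omega_Y\equiv\alpha F$, where
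$F$ is a fibre and $12\alpha\ge e_Y\ge0$. So $\eta^2=0$ and
$\omega_V\eta=(2g-2)\alpha$. By \eqref{eq:hyp}, the sum of the last three terms
of \eqref{eq:h} is not positive, as required.

Suppose $h\ge2$, and put $\rho=\frac{g-1}{k(h-1)}$. The divisor
$\omega_V-\rho\eta$ has degree zero on the fibres, so
$2\rho\,\omega_V\eta\ge\omega_V^2+\rho^2\eta^2$. The slope inequality for $Y$
gives $k\,e_Y\le\frac{2h+1}{h-1}\eta^2$. Substituting in \eqref{eq:h},
$$e_V\le c\,\omega_V^2+
\Big(\frac1{k-1}+\frac{2h+1}{h-1}-\frac{(k+1)\rho}{2(k-1)}\Big)\eta^2 .$$
We have $\eta^2\ge0$, and its coefficient is not positive by \eqref{eq:hyp}.
\end{proof}

\begin{corollary}\label{cor:gon}
Let $f:S\to B$ be a relatively minimal fibration of genus $g\ge2$, whose general
fibre has a base point free $g^1_k$ with irreducible monodromy. Assume either that
$g>(k-1)^2$, or that $f$ is semistable and $g\ge k(k-1)/2$. Then
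$$K_f^2\ \ge\ \frac{24(k-1)(g-1)}{2(2k-1)(g-1)+k(k+1)}\,\chi_f .$$
This applies whenever the gonality is a prime $k$ and $g>(k-1)^2$. For low
gonality we get:

{\rm (a)} If $f$ is trigonal and $g\ge5$, then
$K_f^2\ge\frac{24(g-1)}{5g+1}\chi_f$.

{\rm (b)} If $f$ is tetragonal, $g\ge10$, and the $g^1_4$ is not composed with an
involution, then $K_f^2\ge\frac{36(g-1)}{7g+3}\chi_f$.
\end{corollary}

\begin{proof}
A cover with irreducible monodromy does not factor nontrivially. If $g>(k-1)^2$,
the Castelnuovo--Severi inequality then shows that the geometric generic fibre
has no other base point free $g^1_k$. So the pencil is Galois invariant, and it
descends to a map of degree $k$ from the generic fibre onto a conic over $\C(B)$.

If $f$ is semistable, we make a finite base change over which the pencil is
defined. This multiplies $K_f^2$ and $\chi_f$ by the same number.

In both cases we get a map onto a fibration of genus zero. Its monodromy group
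contains that of the fibre, so Theorem \ref{thm:slope} applies. For (b), note
that the primitive groups of degree $4$ are doubly transitive.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) The bound of Theorem \ref{thm:slope} is attained, for all $k$ and $h$, in
infinitely many genera. Let $\Gamma$ be a curve of genus $h$ and
$Y=B\times\Gamma$. Let $L$ be the exterior product of very ample line bundles of
degrees $d_1$ on $B$ and $d_2\ge3$ on $\Gamma$. In the total space of $L$
consider
\begin{equation}\label{eq:example}
S=\{z^k+s_1z^{k-1}+\dots+s_k=0\},\qquad s_i\in H^0(Y,iL)\ \text{general}.
\end{equation}
The surface $S$ is smooth, the monodromy group is the symmetric group, and $K_S$
is the pull-back of $K_Y+(k-1)L$. We get $2g-2=k\big(2h-2+(k-1)d_2\big)$,
$K_f^2=4(k-1)(g-1)d_1$, and
$$\chi_f=\sum_{i=1}^{k-1}id_1(id_2+h-1)
=\frac{d_1}6\big(2(2k-1)(g-1)-k(k+1)(h-1)\big).$$

(ii) Some hypothesis on the monodromy is necessary. Take the double covers in
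(i), with $\Gamma$ of gonality $j$. For large $g$ the fibres have gonality $2j$,
while the slope $4(g-1)/(g-h)$ tends to $4$.

(iii) A primitive group of degree $4$, $6$ or $8$ is doubly transitive, and a
primitive group containing a transposition is the symmetric group. So if $k\le8$,
or if there is one simple branch point, the hypothesis only says that the cover
does not factor. We do not know whether this weaker condition is always enough.
\end{remark}

\parte{Irregular surfaces}

Let $S$ be a minimal surface of general type whose Albanese map $a:S\to A$ is
generically finite, and let $q=\dim A$. Consider the irreducible components of
$S\times_AS$, other than the diagonal, which dominate $S$. We call them the
{\it Albanese correspondences}, and by their degree we mean their degree over the
first factor. Those of degree one are the graphs of the nontrivial elements of
${\rm Aut}(a)=\{\tau\in{\rm Aut}\,S:a\circ\tau=a\}$.

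We define $\delta=\delta(S)$ as the smallest of the following numbers:
\begin{itemize}
\item the degrees of the Albanese correspondences which are not graphs;
\item the numbers $p-1$, where $p$ is a prime dividing the order of ${\rm Aut}(a)$.
\end{itemize}
If $a$ is birational onto its image we put $\delta=\infty$. Note that $\delta=1$
exactly when $a$ is composed with an involution.

\begin{theorem}\label{thm:severi}
We have $c_2(S)\le\big(1+\frac1\delta\big)K_S^2$. Equivalently,
$$K_S^2\ \ge\ \frac{12\,\delta}{2\delta+1}\,\chi(\OO_S),$$
where the constant is $6$ if $\delta=\infty$.
\end{theorem}

The two extreme cases, $\delta=1$ and $\delta=\infty$, are due to Pardini
(\cite{Pa}) and to Du and Ling (\cite{DL}).

\begin{proof}
Fix a very ample divisor $H$ on $A$, let $d$ be the degree of $a(S)$ with respect
to $H$, and put
$$\delta'=\min\Big\{\delta,\ \frac{d-1}{\deg a}\Big\}.$$
As $d$ can be taken arbitrarily large, it is enough to prove the inequality with
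$\delta'$ in place of $\delta$.

Let $\ell$ be a large prime, and let $a_\ell:S_\ell\to A$ be the base change of
$a$ by multiplication by $\ell$. The fundamental group of a desingularization of
an Albanese correspondence has image of finite index in $\pi_1(A)$. So, for large
$\ell$, each correspondence remains irreducible after the base change. Hence the
components of $S_\ell\times_AS_\ell$ which dominate $S_\ell$ have the same degrees
as those for $S$, and ${\rm Aut}(a_\ell)\cong{\rm Aut}(a)$.

Let $S_\ell\to X\to a_\ell(S_\ell)$ be the Stein factorization. Compose it with a
general linear projection of $a_\ell(S_\ell)$, embedded by $H$, to get a finite
map $\varphi:X\to\PP^2$. Put $K=K_{S_\ell}$ and $L=a_\ell^*H$. Then
$$K^2=\ell^{2q}K_S^2,\qquad KL=O(\ell^{2q-2}),\qquad L^2=O(\ell^{2q-4}).$$
Since $V$ is a blow-up of $S_\ell$,
\begin{equation}\label{eq:sigmaS}
\sigma=(c_2-c_1^2)(V)-3KL-3L^2\ \ge\ \ell^{2q}\big(c_2(S)-K_S^2\big)-O(\ell^{2q-2}).
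\end{equation}

Let $D$ be the divisor of Proposition \ref{prop:main}(c). We divide the
components of $\widehat W$ into classes. The graphs of the generators of a
nontrivial cyclic subgroup of ${\rm Aut}(a_\ell)$ form one class. Every other
component is a class by itself. Let $D_j$ be the part of $D$ on the class $j$,
and $t_j=D_j\cdot p_1^*K$. Since $D$ is effective and $K$ is nef, we have
\begin{equation}\label{eq:t}
t_j\ge0,\qquad\sum_jt_j=K(K_V+3L)=K^2+3KL .
\end{equation}

\noindent{\bf Claim.} $D_j^2\le t_j^2/(\delta'K^2)$ for every class $j$.

\medskip
Consider first a component which is not the graph of an element of
${\rm Aut}(a_\ell)$, and let $d_j$ be its degree over $V$. The Hodge index theorem
gives $D_j^2\le t_j^2/(d_jK^2)$. If the component lies in $X\times_AX$, then
$d_j\ge\delta$. Otherwise it dominates the surface of pairs of distinct points in
the fibres of $a_\ell(S_\ell)\to\PP^2$. That surface is irreducible, because a
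general linear projection has doubly transitive monodromy (\cite{ACGH}, III.1).
Its degree over $a_\ell(S_\ell)$ is $\ell^{2q-4}d-1$. So $d_j\deg a\ge d-1$. In
both cases $d_j\ge\delta'$.

Consider now the class of the $s$ generators $\tau$ of a cyclic group. If $p$ is
a prime dividing its order, then $s\ge p-1\ge\delta$. The map $p_1$ identifies
each of these components of $W$ with $X$, and the corresponding component of
$\widehat W$ with $V$. On the graph of $\tau$, the divisor $U$ is the sum of the
curves of $X$ fixed pointwise by $\tau$. This is the same divisor for all the
generators. So the parts $D_\tau$ of $D$, seen on $V$, differ by divisors which
are exceptional over $X$. If $\overline D$ is their mean, then
$\overline DK=t_j/s$, and
$$D_j^2=s\,\overline D^{\,2}+\sum_\tau(D_\tau-\overline D)^2
\le s\,\overline D^{\,2}\le\frac{t_j^2}{sK^2}.$$
This proves the Claim.

\medskip
By the Claim and \eqref{eq:t},
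$$\sigma\le D^2\le\frac{(K^2+3KL)^2}{\delta'K^2}.$$
Compare this with \eqref{eq:sigmaS}, divide by $\ell^{2q}$, and let $\ell$ tend to
infinity. We get $c_2(S)-K_S^2\le K_S^2/\delta'$. The second form of the statement
follows from Noether's formula.
\end{proof}

\begin{corollary}\label{cor:severi}
Let $S$ be a minimal surface of general type and of maximal Albanese dimension.

{\rm (a)} If the Albanese map is not composed with an involution, for instance if
its degree is odd, then $K_S^2\ge\frac{24}5\chi(\OO_S)$.

{\rm (b)} If $S\to a(S)$ has degree $k\ge2$ and irreducible monodromy, for
instance if $k$ is prime, then $K_S^2\ge\frac{12(k-1)}{2k-1}\chi(\OO_S)$.
\end{corollary}

\begin{proof}
In (a) we have $\delta\ge2$.

For (b), let $Y$ be a smooth minimal model of $a(S)$. It is not ruled, so $K_Y$
is nef. Moreover $c_2(Y)\le K_Y^2$. Indeed, if $Y$ is of general type this is
Theorem \ref{thm:severi} with $\delta=\infty$. Otherwise, by Ueno's theorem
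(\cite{U}, Theorem 10.9), $a(S)$ is invariant under a nonzero abelian subvariety
of $A$. This subvariety acts on $Y$ without fixed points, so $c_2(Y)=0$.

Now apply Theorem \ref{thm:general} to the normalization of $Y$ in $\C(S)$. We get
$$(k-1)(c_2-c_1^2)(V)\le(K_V-\varphi^*K_Y)^2=K_V^2-2K_Y\Lambda-kK_Y^2\le K_V^2 .$$
Since $V$ is a blow-up of $S$, it follows that $(k-1)c_2(S)\le kK_S^2$. By
Noether's formula this is the assertion.
\end{proof}

\begin{remark}
(i) All these bounds are sharp. Take the surface \eqref{eq:example}, with $Y$ an
abelian surface and $L$ very ample. Then $q(S)=2$. The cover is ramified and does
not factor, so it is the Albanese map, and $\delta=k-1$. We have
$$K_S^2=k(k-1)^2L^2,\qquad\chi(\OO_S)=\tfrac1{12}k(k-1)(2k-1)L^2 .$$
So equality holds in Theorem \ref{thm:severi} and in Corollary
\ref{cor:severi}(b). For $k=3$ it holds in Corollary \ref{cor:severi}(a).

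(ii) Let $k\ge3$ and suppose that $K_S^2<\frac{12(k-1)}{2k-1}\chi(\OO_S)$. Theorem
\ref{thm:severi} gives $\delta\le k-2$. For $k=3$ this means that $a$ factors
through a double cover. For $k\ge4$ we obtain only a correspondence of small
degree. We do not know whether $a$ must then factor through a map of degree
between $2$ and $k-1$.
\end{remark}

\renewcommand{\thesection}{A}
\refstepcounter{section}
\section*{Appendix. Specialization of Weil divisors}

The semicontinuity of $U^2$ is proved in \cite{DL}, Lemma 2.2, by counting
sections. In Proposition \ref{prop:main}(c) we must specialize a divisor which may
fail to be $\Q$-Cartier along curves of the central fibre, and we must keep
control of its direct image. The following lemma does this.

\begin{lemma}\label{lem:spec}
Let $\cW$ be a normal threefold, not necessarily connected, which is projective
and flat over a smooth curve $T$. Assume that the fibre over $0\in T$ is
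generically reduced, and let $\widetilde W_0$ be its normalization. Let $\cD$ be an
effective $\Q$-divisor on $\cW$ whose components dominate $T$. Then there is an
effective $\Q$-divisor $D_0$ on $\widetilde W_0$ with the following properties.

{\rm (a)} $D_0$ lies over ${\rm Supp}\,\cD$, and it is the pull-back of $\cD$ over
the open set where $\cD$ is $\Q$-Cartier.

{\rm (b)} $D_0\cdot M=\cD_t\cdot M$ for every line bundle $M$ on $\cW$.

{\rm (c)} $D_0^2\ge\cD_t^2$.

\noindent Here $t$ is any point outside a finite set, which depends only on $\cW$
and ${\rm Supp}\,\cD$.
\end{lemma}

\begin{proof}
Let $\mu:\cW'\to\cW$ be a projective resolution such that the exceptional
divisors and the components of the fibre over $0$ are smooth. After shrinking $T$
around $0$, we may assume that every exceptional divisor dominates $T$ or lies
over $0$. We say that an exceptional prime divisor $G$ is of type I if $\mu(G)$ is
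a curve, and of type II if $\mu(G)$ is a point. For $G$ of type I, let $C_G$ be a
general fibre of the Stein factorization of $G\to\mu(G)$.

We construct a $\Q$-divisor $\cD'$ on $\cW'$ from the strict transform of $\cD$,
in two steps.

First we add the combination of divisors of type I for which $\cD'\cdot C_G=0$
for all $G$ of type I. This is Mumford's pull-back over the two-dimensional normal
local rings of $\cW$ at the generic points of the curves $\mu(G)$. Its
coefficients are nonnegative, and they vanish if
$\mu(G)\not\subset{\rm Supp}\,\cD$. They are those of the usual pull-back if $\cD$
is $\Q$-Cartier at the generic point of $\mu(G)$.

Next let $H$ be very ample on $\cW'$. The matrix $(H\cdot G\cdot G')$, for $G,G'$
of type II, is negative definite. Indeed, on a general member of $|H|$ these
divisors cut curves without common components, which are contracted by a
generically finite morphism. So we can add a combination of divisors of type II
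so that $\cD'\cdot H\cdot G=0$ for all $G$ of type II. This does not change the
numbers $\cD'\cdot C_G$.

Let $G$ be an exceptional divisor over $0$. The restriction $\cD'|_G$ is
orthogonal either to a fibre of a fibration or to an ample divisor. By the Hodge
index theorem,
$$\cD'^{\,2}\cdot G\le0 .$$
Moreover $\mu^*M|_G$ is either numerically proportional to $C_G$ or trivial. So
$\cD'\cdot\mu^*M\cdot G=0$.

Let $W_0'$ be the disjoint union of the strict transforms of the components of
the central fibre. They appear with multiplicity one in $\cW'_0$. Define $D_0$ as
the direct image of $\cD'|_{W_0'}$ under the birational morphism
$W_0'\to\widetilde W_0$. The divisors of type II meet $W_0'$ in curves which this
morphism contracts. Hence $D_0$ is effective and satisfies (a).

For general $t$, the restriction of $\cD'$ to $\cW'_t$ is Mumford's pull-back of
$\cD_t$. The numbers $\cD'\cdot\mu^*M\cdot\cW'_t$ and $\cD'^{\,2}\cdot\cW'_t$ do
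not depend on $t$. The first one gives (b). The second one gives
$$\cD_t^2=\cD'^{\,2}\cdot\cW'_0\le\big(\cD'|_{W_0'}\big)^2\le D_0^2 ,$$
which is (c).
\end{proof}

\end{document}
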